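\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}

\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Ranks of Syzygies of Modules of Finite Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This note answers a question of Buchweitz for all Cohen--Macaulay local rings of
dimension at least six with algebraically closed residue field. Let $R$ be a
singular local ring of positive depth, with dimension $d$ and residue field $k$.
For a module $M$ of finite length let $\rho(M)$ be the rank of the syzygy
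$\Omega^dM$ in a minimal free resolution, and put
\[
b(R)=\min\{\rho(M)\mid \operatorname{length}M<\infty,\ \operatorname{pd}M=\infty\}\ .
\]
Buchweitz asked whether $b(R)=\rho(k)$; see \cite[Question 1.1]{Ko}.
Kobayashi \cite{Ko} proved that a Gorenstein ring of dimension $d\geq2$ with this
property is a hypersurface, and that hypersurfaces of dimension two have it.
For hypersurfaces the question predicts $\rho(M)\geq 2^{d-1}$. To my knowledge
this case has remained open for $d\geq3$.

We prove that $b(R)<\rho(k)$ for \emph{every} singular Cohen--Macaulay local ring
of dimension $d\geq6$ with algebraically closed residue field, in any
characteristic. For hypersurfaces with reduced tangent cone $d\geq4$ is enough,
and for rings which are not hypersurfaces $d\geq2$ is enough
(Theorem \ref{main}). In each dimension $d\geq3$ there are hypersurfaces with
$b(R)\leq2^{\lfloor d/2\rfloor}+1$. Thus Kobayashi's positive result extends to no
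higher dimension, and the predicted bound can fail by an exponential factor.
The hypothesis on $k$ cannot be dropped in any dimension.

There are two steps. First, extensions by modules of finite projective dimension
remove all but at most one of the free summands of $\Omega^dM$. This determines
$b(R)$, up to an error of one, inside the singularity category. Second, we
construct small matrix factorizations of an arbitrary equation and take cones of
their endomorphisms. The idea of lowering a rank by the cone of a two-form is due to
Iyengar and Walker \cite{IW}.

We do not classify the hypersurfaces of dimension $3$, $4$ or $5$ for which
$b(R)=\rho(k)$, and we do not treat rings which are not Cohen--Macaulay.

\section{Modules of finite length}
From now on $(R,\fm,k)$ is a singular Cohen--Macaulay local ring of dimension
$d\geq2$ and embedding dimension $e$. Completion changes neither the modules of
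finite length nor their Betti numbers, so we take $R$ complete. It is a
\emph{hypersurface} if $e=d+1$.

\subsection{Syzygies of the residue field}\label{residue}
Let $G$ be a resolution of a module of finite length by finitely generated free
modules. The image of $G_i\to G_{i-1}$ is free at each non-maximal prime, of rank
\begin{equation}\label{alt}
\sum_{j<i}(-1)^{i-1-j}\rank G_j\ .
\end{equation}
The minimal resolution is a direct summand of $G$, hence gives the least value of
\eqref{alt}.

Put $z_i=\rank\Omega^ik$. By \cite[Section 7]{A} the Poincar\'e series of $k$ is
\[
(1+t)\sum_{i\geq0}z_{i+1}t^i=
\prod_{i\geq1}\frac{(1+t^{2i-1})^{\varepsilon_{2i-1}}}{(1-t^{2i})^{\varepsilon_{2i}}}\ ,
\]
with integers $\varepsilon_i\geq0$, where $\varepsilon_1=e$ and
$\varepsilon_2\geq1$. For a hypersurface $\varepsilon_2=1$ and $\varepsilon_i=0$
for $i>2$. Hence
\begin{equation}\label{series}
(1-t)\sum_{i\geq0}z_{i+1}t^i=(1+t)^{e-2}U(t)\ ,
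\end{equation}
where $U$ has non-negative coefficients and $U(0)=1$. For a hypersurface $U=1$. In
that case $\rho(k)=2^{d-1}$, and the Betti numbers of $k$ equal $2^d$ in degrees
$\geq d$.

\subsubsection{Proposition}\label{nonhyp}
If $R$ is not a hypersurface, then $b(R)<\rho(k)$.

\begin{proof}
Let $\fq$ be a parameter ideal and choose an exact sequence
$0\to k\to R/\fq\to M\to0$. The module $M$ has infinite projective dimension,
because $k$ does and $R/\fq$ does not. Resolve $M$ by the cone of a map from the
minimal resolution of $k$ to the Koszul resolution of $R/\fq$. Then \eqref{alt}
gives $\rho(M)\leq z_{d-1}+1$. As $e\geq d+2$, the coefficient of $t^{d-1}$ in
\eqref{series} gives
\[
z_d-z_{d-1}\geq\binom{e-2}{d-1}\geq d\geq2\ .\qedhere
\]
\end{proof}

For Gorenstein rings this is the theorem of \cite{Ko} recalled above.

\subsection{The singularity category}
In the rest of the note $R$ is Gorenstein. Let $\cD$ be the quotient of the bounded
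derived category of finitely generated $R$-modules by the perfect complexes.
We use two results of Buchweitz \cite{B}.
\begin{itemize}
\item The stable category of maximal Cohen--Macaulay modules is equivalent to
$\cD$. So each $X\in\cD$ is isomorphic to a maximal Cohen--Macaulay module $E(X)$
without free summands, which is unique up to isomorphism.
\item For finitely generated modules $L,N$ and $j>d$ the map
$\Ext^j_R(L,N)\to\Hom_\cD(L,N[j])$ is bijective.
\end{itemize}
Let $\cS\subset\cD$ be the full subcategory of objects isomorphic to modules of
finite length. The use of parameter ideals in the next proof follows the method of
Roberts and Srinivas \cite{RS} for replacing complexes by modules.

\subsubsection{Lemma}\label{triang}
The subcategory $\cS$ is closed under shifts and cones.

\begin{proof}
A module $L$ of finite length is killed by a parameter ideal $\fq$. The ring
$R/\fq$ is self-injective, so $L$ is both a quotient and a submodule of finite free
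$R/\fq$-modules. These vanish in $\cD$. Therefore $L[-1]$ and $L[1]$ lie in $\cS$.

It follows that any morphism in $\cS$ is isomorphic to one of the form
$\xi:L\to N[j]$ with $L,N$ of finite length and $j>d$. Such a morphism comes from
$\Ext^j_R(L,N)$. We show by induction on $j\geq1$ that the cone of any
$\xi\in\Ext^j_R(L,N)$ lies in $\cS$. For $j=1$ the cone is a shift of the middle
term of the corresponding extension.

Let $j\geq2$. Choose parameters $q_1,\dots,q_d$ which kill $L$ and $N$, and put
$\fq=(q_1,\dots,q_d)$, $\fq'=(q_1^2,\dots,q_d^2)$. The comparison map between the
two Koszul complexes has entries in $\fq$ in positive degrees. Hence
$\Ext^j_R(R/\fq,N)\to\Ext^j_R(R/\fq',N)$ is zero. Take a surjection
$(R/\fq')^g\to(R/\fq)^g\to L$, with kernel $L'$. The pull-back of $\xi$ along it
vanishes, so $\xi$ factors as
\[
L\longrightarrow L'[1]\xrightarrow{\ \xi'[1]\ }N[j]
\]
with $\xi'\in\Ext^{j-1}_R(L',N)$. The first arrow is invertible in $\cD$, and the
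induction hypothesis applies to $\xi'$.
\end{proof}

\subsubsection{}
We say that $X\in\cD$ has \emph{finite support} if $\Hom_\cD(X,X)$ is killed by an
$\fm$-primary ideal. Such an object need not lie in $\cS$. The following remedy is
a special case of Thomason's description of dense subcategories \cite{T}.

\subsubsection{Lemma}\label{endo}
If $X$ has finite support, the cone of any morphism $u:X\to X$ lies in $\cS$.

\begin{proof}
Choose parameters $q_1,\dots,q_d$ which act by zero on $X$, and put
$E_i=E(X)/(q_1,\dots,q_i)E(X)$. Then $E_i$ is the cone of $q_i$ on $E_{i-1}$. By
induction $E_{i-1}$ is a sum of shifts of $X$, so $q_i$ acts on it by zero in $\cD$
and $E_i\cong E_{i-1}\oplus E_{i-1}[1]$. Thus the module $E_d$, which has finite
length, is isomorphic to $X\oplus X'$ for some $X'$. The cone of $u$ is the cone of
$u\oplus\mathrm{id}_{X'}$, and Lemma \ref{triang} applies.
\end{proof}

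\subsection{Free summands}
The functor $L^\vee=\Ext^d_R(L,R)$ is an exact duality on modules of finite length,
and $(R/\fq)^\vee\cong R/\fq$ for a parameter ideal $\fq$. The first lemma below is
the standard bound for the free part of a maximal Cohen--Macaulay approximation in
the sense of \cite{AB}.

\subsubsection{Lemma}\label{delta}
Let $M$ have finite length. If $R^a$ is a direct summand of $\Omega^dM$, then
$M^\vee$ needs at least $a$ generators.

\begin{proof}
Let $F$ be the minimal resolution of $M$. Then $M^\vee$ is the cokernel of
$\Hom(F_{d-1},R)\to\Hom(\Omega^dM,R)$. Restriction to $R^a$ followed by reduction
modulo $\fm$ maps $\Hom(\Omega^dM,R)$ onto $k^a$. This map factors through $M^\vee$
because $\Omega^dM\subseteq\fm F_{d-1}$.
\end{proof}

\subsubsection{Lemma}\label{absorb}
Every module $M$ of finite length is isomorphic in $\cD$ to a module $M'$ of finite
length such that $M'^\vee$ is cyclic.

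\begin{proof}
Let $l_1,\dots,l_g$ generate $L=M^\vee$, with $g\geq2$. Choose a parameter ideal
$\fq=(q_1,\dots,q_d)$ which kills $L$. Since $\fq/\fq^2$ is free over $R/\fq$ and
$d\geq2$, there is a homomorphism $\fq\to L$ with $q_1\mapsto l_1$,
$q_2\mapsto l_2$ and $q_i\mapsto0$ for $i>2$. The push-out of $\fq\subset R$ along
it is an extension
\[
0\to L\to L'\to R/\fq\to0\ .
\]
In $L'$ the elements $l_1,l_2$ are multiples of the image of $1\in R$, so $L'$ has
$g-1$ generators. The dual sequence $0\to R/\fq\to L'^\vee\to M\to0$ shows that
$L'^\vee\cong M$ in $\cD$. Now repeat.
\end{proof}

\subsubsection{Proposition}\label{realize}
For each $X\in\cS$ there is a module $M$ of finite length with
\[
\Omega^dM\cong E(X)\oplus R^a\ ,\qquad a\leq1\ .
\]
In particular $E(X)$ has a rank. If $r_0$ is the least rank of $E(X)$ for non-zero
$X\in\cS$, then $r_0\leq b(R)\leq r_0+1$.

\begin{proof}
By Lemmas \ref{triang} and \ref{absorb}, $X[d]$ is isomorphic to a module $M$ of
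finite length with cyclic dual. The module $\Omega^dM$ is maximal Cohen--Macaulay
and is isomorphic to $M[-d]\cong X$ in $\cD$. So it has the form $E(X)\oplus R^a$,
and $a\leq1$ by Lemma \ref{delta}. A module has infinite projective dimension exactly
when it is non-zero in $\cD$. This gives $b(R)\leq r_0+1$. The other inequality
holds because $E(N[-d])$ is a summand of $\Omega^dN$ for every $N$ of finite length.
\end{proof}

\section{Matrix factorizations}
In the rest of the note $R=P/(f)$, where $(P,\fn,k)$ is a complete regular local
ring of dimension $d+1$ and $0\neq f\in\fn^2$. Tensor products and brackets follow
the rule of signs.

\subsection{Cones}
A \emph{matrix factorization} of an element $g\in P$ is a finite free
$\mathbb Z/2$-graded $P$-module $V$ with an odd endomorphism $D$ such that $D^2=g$.
We write $\overline V=V\otimes_Pk$. The factorization is \emph{reduced} if $D$
vanishes on $\overline V$.

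By \cite{E} and \cite{B} the homotopy category of matrix factorizations of $f$ is
equivalent to $\cD$ as a $P$-linear triangulated category. Each factorization of $f$
is homotopy equivalent to a reduced one, whose total rank is the dimension of the
homology of $\overline V$. If $X\in\cD$ corresponds to a reduced factorization of
total rank $2s$, the cokernels of the two components of $D$ are $E(X)$ and
$E(X[1])$, and there is an exact sequence
\begin{equation}\label{pair}
0\to E(X[1])\to R^s\to E(X)\to0\ .
\end{equation}

\subsubsection{Proposition}\label{cone}
Let $V$ be a reduced matrix factorization of $f$ with finite support. Let $u$ be an
even endomorphism of $V$ which commutes with $D$, and let $c$ be the dimension of
the cokernel of $u$ on $\overline V$. If $c>0$, then $b(R)\leq c/2+1$.

\begin{proof}
The cone $X$ of $u$ lies in $\cS$ by Lemma \ref{endo}, and so does $X[1]$. The
homology of the cone modulo $\fn$ is the sum of the kernel and the cokernel of $u$
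on $\overline V$. It has dimension $2c$. Hence $X\neq0$, and \eqref{pair} holds with
$s=c$. One of $E(X)$, $E(X[1])$ therefore has rank at most $c/2$. Apply
Proposition \ref{realize}.
\end{proof}

\subsection{Koszul factorizations}\label{koszul}
Let $y_1,\dots,y_r,g_1,\dots,g_r\in\fn$. Let $\Lambda$ be the exterior algebra over
$P$ on $e_1,\dots,e_r$, with contractions $\partial_1,\dots,\partial_r$. The operator
\[
D_\Lambda=\sum_i(y_i\partial_i+g_ie_i)
\]
makes $\Lambda$ a reduced factorization of $\sum y_ig_i$, as in \cite{BGS}. We have
\begin{equation}\label{homotopies}
[D_\Lambda,e_i]=y_i\ ,\qquad [D_\Lambda,\partial_i]=g_i\ .
\end{equation}
The operators $\theta_i$ in the next proof are modelled on those which generate the
endomorphisms of the residue field in \cite{D}.

\subsubsection{Lemma}\label{block}
Let $k$ be algebraically closed. Suppose given
\begin{itemize}
\item a decomposition $f=f_0+\sum_{i=1}^ry_ig_i$ with $y_i,g_i\in\fn$,
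\item a reduced factorization $(W,D_W)$ of $f_0$, of total rank $m>0$,
\item an ideal $J$ whose elements act null-homotopically on $W$,
\end{itemize}
such that $J+(y_1,\dots,y_r)$ is $\fn$-primary and contains all $g_i$. Then
\[
b(R)\leq 3m\cdot2^{r-3}+1\ \text{ if } r\geq2\ ,\qquad
b(R)\leq 5m\cdot2^{r-4}+1\ \text{ if } r\geq4\ .
\]

\begin{proof}
The module $V=W\otimes\Lambda$ with $D=D_W+D_\Lambda$ is a reduced factorization of
$f$. The elements of $J$ and the $y_i$ act null-homotopically on it, so it has
finite support.

Write $g_i=a_i+\sum_jb_{ij}y_j$ with $a_i\in J$, and choose odd endomorphisms $h_i$
of $W$ with $[D_W,h_i]=a_i$. By \eqref{homotopies} the odd operators
\[
\theta_i=\partial_i-h_i-\sum_jb_{ij}e_j
\]
satisfy $[D,\theta_i]=0$. Put $\omega=\theta_1\theta_2$ in the first case and
$\omega=\theta_1\theta_2+\theta_3\theta_4$ in the second. Let $\lambda\in P$ lift an
eigenvalue of $\omega$ on $\overline V$, and put $u=\omega-\lambda$. The cokernel of
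$u$ on $\overline V$ has dimension $c>0$.

Grade $\overline V$ by the exterior degree. The component $u_0$ of $u$ of lowest
degree has degree $-2$. It is $\partial_1\partial_2$, respectively
$\partial_1\partial_2+\partial_3\partial_4$. Homogeneous vectors with linearly
independent images under $u_0$ have linearly independent images under $u$, as one
sees from the lowest degree occurring in a relation. Hence $\rank u\geq\rank u_0$ on
$\overline V$.

The operator $\partial_1\partial_2$ has rank $1$ on the exterior algebra of $k^2$.
On the exterior algebra of $k^4$ the operator
$\partial_1\partial_2+\partial_3\partial_4$ has ranks $1$, $4$, $1$ in degrees $2$,
$3$, $4$, in every characteristic. Therefore $c\leq\frac34m2^r$ in the first case
and $c\leq\frac{10}{16}m2^r$ in the second. Apply Proposition \ref{cone}.
\end{proof}

\subsection{A determinantal factorization}
A Koszul factorization on three generators has total rank $8$. For an element which
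vanishes to order four, total rank $6$ can be achieved.

\subsubsection{Lemma}\label{det}
Let $\fa=(x_1,x_2,x_3)\subseteq\fn$ and $f_0\in\fa^4$. Then $f_0$ has a reduced
factorization of total rank $6$ on which every element of $\fa^2$ acts
null-homotopically.

\begin{proof}
Let $x$ be the column with entries $x_1,x_2,x_3$, and put
\[
A_4=\begin{pmatrix}0&-x_3&x_2\\ x_3&0&-x_1\\ -x_2&x_1&0\end{pmatrix}\ .
\]
Then $\det A_4=0$ and $\adj A_4=xx^t$. We construct matrices $A_j$, $j\geq4$, with
$A_j\equiv A_4\pmod{\fa^2}$ and $f_0-\det A_j\in\fa^j$.

Given $A_j$, choose a matrix $S$ with entries in $\fa^{j-2}$ such that
$x^tSx=f_0-\det A_j$, and put $A_{j+1}=A_j+S$. We have
\[
\det A_{j+1}=\det A_j+\operatorname{tr}(S\adj A_j)
+\operatorname{tr}(A_j\adj S)+\det S\ .
\]
Since $\adj A_j\equiv xx^t\pmod{\fa^3}$, the second term is congruent to $x^tSx$
modulo $\fa^{j+1}$. The last two terms lie in $\fa^{2j-3}\subseteq\fa^{j+1}$. This
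completes the step. As $P$ is complete, the $A_j$ converge to a matrix
$A\equiv A_4\pmod{\fa^2}$ with $\det A=f_0$.

The matrices $A$ and $\adj A$ are the components of a reduced factorization $D_W$
of $f_0$. The entries of $\adj A$ lie in $\fa^2$ and generate it modulo $\fa^3$, so
they generate $\fa^2$ by Nakayama's lemma. It remains to see that they are
null-homotopic. For the generic $3\times3$ matrix $(a_{ij})$ over $\mathbb Z$,
differentiate the identity $D_W^2=\det$. This gives
\[
[D_W,\partial D_W/\partial a_{ij}]=\partial\det/\partial a_{ij}\ .
\]
The right hand sides are the entries of the adjugate. Now specialize to $A$.
\end{proof}

\section{The question of Buchweitz}

\subsection{Smooth branches}
A \emph{smooth branch} of $f$ is an ideal $\fp=(x_1,\dots,x_d)$, generated by part
of a regular system of parameters of $P$, such that $f\in\fp$ and $f\notin\fp^2$.
It defines a regular curve in $\operatorname{Spec}R$ which is not contained in the
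singular locus. In this subsection $k$ is algebraically closed.

\subsubsection{Lemma}\label{hensel}
Let $P'$ be a regular quotient of $P$ of dimension at least two in which the image
of $f$ is non-zero. Suppose that the initial form of this image has an irreducible
factor of multiplicity one. Then $f$ has a smooth branch.

\begin{proof}
Let $\mu$ be the degree of the initial form. The projective hypersurface which it
defines has a smooth point. Restrict to a line through this point which is
transversal there. This reduces us to the case where $P'$ has regular parameters
$x,t$ and the initial form is $xG$, with $G\equiv t^{\mu-1}\pmod x$.

Every form of degree $j>\mu$ can be written as $xG_1+GG_2$, with
$\deg G_1=j-1$ and $\deg G_2=j-\mu+1$. By successive approximation the
factorization $xG$ therefore lifts to a factorization $f=x'g$ in $P'$, where $x'$
and $g$ have initial forms $x$ and $G$. As $x$ does not divide $G$, we have
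$f\notin(x'^2)$ in $P'$. The inverse image of $(x')$ in $P$ is a smooth branch.
\end{proof}

\subsubsection{Proposition}\label{branch}
If $d\geq3$ and $f$ has a smooth branch, then $b(R)\leq3\cdot2^{d-3}+1$.

\begin{proof}
Write $f=\sum_{i=1}^dx_ig_i$, where $\fp=(x_1,\dots,x_d)$ is the branch. All $g_i$
lie in $\fn$ because $f\in\fn^2$. They do not all lie in $\fp$. Since $P/\fp$ is a
discrete valuation ring, we may renumber so that $g_1\notin\fp$ and
$g_i\in\fp+(g_1)$ for all $i$. The ideal $\fp+(g_1)$ is $\fn$-primary.

Let $W$ be the factorization of $f_0=x_1g_1$ with components $x_1$ and $g_1$, and
let $J=(x_1,g_1)$. Take $x_2,\dots,x_d$ for the $y_i$. Lemma \ref{block} applies with
$m=2$ and $r=d-1$.
\end{proof}

\subsubsection{Proposition}\label{nobranch}
If $d\geq6$ and $f$ has no smooth branch, then $b(R)\leq15\cdot2^{d-5}+1$.

\begin{proof}
A form of degree two or three which has no irreducible factor of multiplicity one
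is a power of a linear form. By Lemma \ref{hensel} the class of $f$ in
$\fn^2/\fn^3$ is thus a square, possibly zero. So $f\in(y_1^2)+\fn^3$ for some
$y_1\in\fn\smallsetminus\fn^2$. The image of $f$ in $P/(y_1)$ has order at least three. By the
same lemma its cubic part is a cube, possibly zero. Hence $f\in(y_1,y_2)+\fn^4$ for
some $y_2$ such that $y_1,y_2$ are part of a regular system of parameters.

Complete this system to $x_1,x_2,x_3,y_1,\dots,y_{d-2}$. Put $\fa=(x_1,x_2,x_3)$ and
$I=(y_1,\dots,y_{d-2})$. Since $f\in I+\fa^4$, there is $f_0\in\fa^4$ with
\[
f-f_0\in I\cap(I^2+\fn^3)=I^2+I\fn^2=I(I+\fa^2)\ .
\]
So $f=f_0+\sum y_ig_i$ with $g_i\in I+\fa^2$, and this ideal is $\fn$-primary.
Take the factorization of $f_0$ from Lemma \ref{det}, and $J=\fa^2$.
Lemma \ref{block} applies with $m=6$ and $r=d-2\geq4$.
\end{proof}

\subsection{The answer}

\subsubsection{Theorem}\label{main}
Let $R$ be a singular Cohen--Macaulay local ring of dimension $d$ with residue field
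$k$. Assume one of the following:
\begin{enumerate}
\item $d\geq2$ and $R$ is not a hypersurface;
\item $d\geq4$, $k$ is algebraically closed, and $R$ is a hypersurface whose tangent
cone has a reduced irreducible component;
\item $d\geq6$ and $k$ is algebraically closed.
\end{enumerate}
Then there is an $R$-module $M$ of finite length and infinite projective dimension
such that $\rank\Omega^dM<\rank\Omega^dk$.

\begin{proof}
The first case is Proposition \ref{nonhyp}. So we may assume that $R=P/(f)$ is a
complete hypersurface, and then $\rho(k)=2^{d-1}$ by \ref{residue}. If $f$ has a
smooth branch and $d\geq4$, Proposition \ref{branch} gives
\[
b(R)\leq3\cdot2^{d-3}+1<2^{d-1}\ .
\]
By Lemma \ref{hensel} this covers the second case. If $f$ has no smooth branch and
$d\geq6$, Proposition \ref{nobranch} gives
\[
b(R)\leq15\cdot2^{d-5}+1<2^{d-1}\ .\qedhere
\]
\end{proof}

\subsubsection{Example}
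Let $k$ be any field and $r=\lfloor d/2\rfloor+1$. Suppose that
$f=\sum_{i=1}^ry_ig_i$, where the $y_i$ and $g_i$ generate an $\fn$-primary ideal.
The factorization $\Lambda$ of \ref{koszul} has finite support by
\eqref{homotopies}. Proposition \ref{cone} with $u=0$ and $c=2^r$ gives
\[
b(R)\leq2^{\lfloor d/2\rfloor}+1\ ,
\]
which is less than $2^{d-1}$ for every $d\geq3$. This applies to the quadric
$x_0x_1+x_2x_3+\cdots$, with last term $x_d^2$ when $d$ is even. It also applies to
$x_0^\mu+\cdots+x_d^\mu$ over $\mathbb C$ for each $\mu\geq2$, since $x^\mu+y^\mu$
is a product of two coprime factors.

For the quadric over $\mathbb C$ the order of magnitude is exact. Indeed, by
Kn\"orrer periodicity \cite{Kn} its indecomposable non-free maximal Cohen--Macaulay
modules have rank $2^{\lfloor d/2\rfloor-1}$, and this is a lower bound for $b(R)$.

\subsubsection{Example}
In each dimension $d\geq2$ there is a hypersurface with $b(R)=\rho(k)$. Let
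$k=\mathbb Q(a_0,\dots,a_d)$ with independent variables $a_i$, let
$P=k[[x_0,\dots,x_d]]$, and let $f=\sum a_ix_i^2$. The Koszul factorization with
$y_i=x_i$ and $g_i=a_ix_i$ represents $k$ up to a shift \cite{E,D}.

The odd operators $\theta_i=\partial_i-a_ie_i$ satisfy $[D_\Lambda,\theta_i]=0$ and
$\theta_i^2=-a_i$, and distinct ones anticommute. The Clifford algebra $C$ with
these relations has dimension $2^{d+1}$ over $k$. It is a central localization of
the ring of polynomials over $\mathbb Q$ in pairwise anticommuting variables
$\theta_i$, which is a domain. Hence $C$ is a division algebra. The homomorphism
\[
C\to\Hom_\cD(k,k)\oplus\Hom_\cD(k,k[1])
\]
is therefore injective. By \ref{residue} and two-periodicity the target has dimension
$2^{d+1}$, so the map is bijective. Thus $k[1]\cong k$ in $\cD$, and
$\Hom_\cD(k,k)$ is a division algebra.

It follows that the cone of any morphism between finite sums of copies of $k$ is
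again such a sum. By induction on the length, every object of $\cS$ is a sum of
copies of $k$. The sequence \eqref{pair} with $s=2^d$ gives $\rank E(k)=2^{d-1}$.
Proposition \ref{realize} now shows that $b(R)\geq2^{d-1}=\rho(k)$, and equality
follows.

\end{document}
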